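\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\newcommand{\para}[1]{\refstepcounter{thm}\medskip\par\noindent{\bf\thethm\ #1.}\ }

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Inf}{\mathrm{Inf}}
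\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Indinf}{\mathrm{Indinf}}
\newcommand{\Defres}{\mathrm{Defres}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mod}{\hbox{-}\mathsf{Mod}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sur}[1]{\overline{#1}}

\begin{document}
\centerline{\Large\bf A Jordan decomposition of $p$-biset functors}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} Let $R$ be a commutative $\Z[1/p,\zeta_p]$-algebra. This paper shows that the category of {\em all} $p$-biset functors over $R$ is an explicit product of categories of representations of linear relations over $\F_p$, with coefficients in twisted group algebras. The factors are indexed by pairs $(G,\sigma)$, where $G$ is a $p$-group and $\sigma:\Omega_1Z(G)\to G/\Phi(G)$ forms, with the natural map, a Kronecker pencil without finite eigenvalues.

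This gives the classification of the blocks of $p$-biset functors in every positive characteristic different from $p$, and it reduces the evaluation of the modular simple functors to a problem on vector spaces. It also shows that the category of $p$-biset functors over a commutative ring is locally noetherian exactly when the ring is noetherian and $p$ is invertible in it.\par}

\section{Introduction}

The best known applications of biset functors, such as the classification of endo-permutation modules (\cite{dade}), concern $p$-groups, and depend on the class of {\em rational} $p$-biset functors. The value of a rational functor at any $p$-group splits into pieces attached to a short list of groups. In \cite{rat}, Bouc introduced the Yoneda-Dress construction, and used it to identify rational functors with the functors on an explicit quotient of the biset category. But most $p$-biset functors are not rational, starting with the Burnside functor, and one would like a structure theory for all of them.

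Several parts of such a theory are known when $p$ is invertible in the ring of coefficients. Bouc and Th\'evenaz found the subfunctors of the Burnside functor over a field (\cite{both}). In characteristic zero, Barker proved that rational functors are semisimple (\cite{barker}), Webb constructed a highest weight structure (\cite{webb}), and Bouc evaluated the simple functors attached to trivial modules (\cite{simple}). For the difficulties in evaluating other simple functors, see \cite{bst} and \cite{rognerud}. The closest result to the present one is Bouc's splitting of the category $\cF_{p,R}$ of $p$-biset functors over $R$ into factors indexed by {\em atoric} groups $L$, that is, $p$-groups with no direct factor of order $p$ (\cite{atoric}; see \cite{cm} for a fibered version). Each factor is described there by ``$L$-enriched bisets'' between elementary abelian groups, whose composition still involves the group $L$.

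The main result of this paper (Theorem~\ref{main}) separates the group theory from the linear algebra completely. For any commutative $\Z[1/p,\zeta_p]$-algebra $R$, it gives an equivalence
$$\cF_{p,R}\;\simeq\;\prod_{(G,\sigma)}\Fun_R\big(\cL_{p^{1-a(G,\sigma)}},\;\Lambda_{G,\sigma}\Mod\big).$$
Here $\cL_\tau$ is the category of linear relations between finite $\F_p$-vector spaces, with parameter $\tau$. The index $(G,\sigma)$ consists of a $p$-group $G$ and a linear map $\sigma:\Omega_1Z(G)\to G/\Phi(G)$ such that the rank of $\sigma-t\rho$ is the same for all $t\in\sur{\F}_p$, where $\rho$ is the natural map. The algebra $\Lambda_{G,\sigma}$ is zero or a twisted group algebra of a subquotient of $\Out(G)$, and
$$a(G,\sigma)=\dim G/\Phi(G)+\dim\Ker\sigma.$$
Each non trivial atoric group gives rise to infinitely many non zero factors. I call this a Jordan decomposition, by analogy with finite reductive groups.

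Over an algebraically closed field of characteristic $\ell>0$, $\ell\neq p$, only $e$ categories $\cL_\tau$ occur, where $e$ is the order of $p$ modulo $\ell$. Their decomposition matrices determine the dimension of every simple $p$-biset functor at every $p$-group (Corollary~\ref{decomp}). I do not compute these matrices in general. I do determine all the blocks of $p$-biset functors, in terms of $e$-cores of partitions (Theorem~\ref{blocks}). The assumption that $p$ is invertible is essential: the infinite ascending chain of subfunctors found in \cite{rat} for $p=2$ has an analogue for every prime, whereas finitely generated functors over $\Z[1/p]$ have no such chain (Theorem~\ref{noeth}).

The proof of the main theorem applies the Yoneda-Dress construction to some new idempotents of double Burnside algebras. Their definition borrows from Kirillov's orbit method, from the theory of derivatives for general linear groups (\cite{zel}), and from the Wong sequences of a matrix pencil (\cite{wong}). The categories $\cL_\tau$ are due to Knop (\cite{knop}), and Boltje and Danz related bisets to twisted category algebras of this kind (\cite{bd}). The statement on blocks is modelled on those known for partition algebras (\cite{co}, \cite{bdk}).

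Section~\ref{s2} fixes notation. Section~\ref{s3} attaches idempotents to pencils on a $p$-group. In Section~\ref{s4} the categories $\cL_\tau$ are embedded in the idempotent completion of the biset category, and Section~\ref{s5} proves that nothing else is needed. Sections~\ref{s6} and~\ref{s7} contain the applications.

\section{Biset functors and linear relations}\label{s2}

\begin{nota}
Let $p$ be a prime and $R$ a commutative ring. All $p$-groups are finite. For $p$-groups $G$ and $H$, let $RB(H,G)$ be the free $R$-module on the classes $[D]$ of the transitive $(H,G)$-bisets $(H\times G)/D$. It is the module of morphisms from $G$ to $H$ in the {\em $p$-biset category}. A {\em $p$-biset functor} over $R$ is an $R$-linear functor from this category to $R\Mod$. These functors form an abelian category $\cF_{p,R}$.
\end{nota}

\para{Composition and factorization} (See \cite{book}, Chapters 2 and 8.) For $D\leq H\times G$, let $p_1(D)$ and $p_2(D)$ be the projections of $D$, and let $k_1(D)$ and $k_2(D)$ be its intersections with the two factors. For $C\leq K\times H$, the Mackey formula is
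$$[C][D]=\sum_{h\in p_2(C)\backslash H/p_1(D)}[C*{}^{(h,1)}D],$$
where $*$ is the composition of relations. A group isomorphism $\alpha$ is identified with the class of its graph $\{(\alpha(g),g)\}$. Thus $R\Out(G)\subseteq RB(G,G)$, and $\alpha[D]\beta^{-1}=[(\alpha\times\beta)(D)]$. Every $[D]$ factors as
$$[D]=\Indinf_{p_1(D)/k_1(D)}^H\circ\varphi\circ\Defres_{p_2(D)/k_2(D)}^G,$$
where $\varphi$ is an isomorphism. Exchanging the two factors defines an anti-involution $f\mapsto f^{op}$ of the category.

The direct product of bisets is compatible with composition. I write $G\times f$ for $\Id_G\times f$, and $f\times E$ for $f\times\Id_E$. The Yoneda-Dress construction (\cite{rat}, Section 4) is precomposition of a functor with $G\times-$.

\begin{hyp}\label{hyp}
Until the end of Section~\ref{s5}, $p$ is invertible in $R$, and $\zeta\in R$ satisfies $1+\zeta+\dots+\zeta^{p-1}=0$. In particular $1-\zeta^i$ is invertible when $p\nmid i$.
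\end{hyp}

\para{Elementary idempotents}\label{ij} For a maximal subgroup $T$ and a central subgroup $S$ of order $p$ of $H$, set
$$i_T=p^{-1}\,\Ind_T^H\Res_T^H,\qquad j_S=\Inf_{H/S}^H\Def_{H/S}^H.$$
By the Mackey formula, these are idempotents. The $i_T$ commute with each other, so do the $j_S$, and $i_T$ commutes with $j_S$ when $S\leq T$. Moreover
$$i_T[D]=[D]\ \hbox{ if }p_1(D)\leq T,\qquad j_S[D]=[D]\ \hbox{ if }S\leq k_1(D).$$

\begin{defn}\label{Ltau}
Let $\tau\in R^\times$. The objects of $\cL_\tau$ are the finite $\F_p$-vector spaces. The module $\cL_\tau(E',E)$ of morphisms from $E$ to $E'$ is $R$-free on symbols $[M]$, for the subspaces $M\leq E'\times E$. For $L\leq E''\times E'$, set
$$c(L,M)=\dim E'/\big(p_2(L)+p_1(M)\big),\qquad n(L,M)=\dim\big(k_2(L)\cap k_1(M)\big).$$
The composition in $\cL_\tau$ is $[L][M]=\tau^{c(L,M)}[L*M]$.
\end{defn}

The fibre product of $L$ and $M$ over $E'$ maps onto $L*M$, with kernel of dimension $n(L,M)$. Hence
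\begin{equation}\label{dim}
\dim (L*M)=\dim L+\dim M-\dim E'+c(L,M)-n(L,M).
\end{equation}
So after rescaling the basis, $\cL_\tau$ is the category of \cite{knop}, where the exponent is $n(L,M)$. For $\tau=p$, it is the full subcategory of the biset category on elementary abelian $p$-groups. Induction, restriction, inflation and deflation make sense in every $\cL_\tau$, and the above factorization holds there.

\section{Pencils on $p$-groups}\label{s3}

\begin{nota}
For a $p$-group $H$, set $\Omega=\Omega(H)=\Omega_1Z(H)$ and $\sur H=H/\Phi(H)$. These are $\F_p$-vector spaces. Let $\rho:\Omega\to\sur H$ be the natural map, and $\fn=\Hom(\sur H,\Omega)$. Each $x\in\fn$ defines an endomorphism $u_x:h\mapsto h\,x(\sur h)$ of $H$, and
$$u_xu_y=u_{x+y+x\rho y}.$$
A {\em pencil} on $H$ is a linear map $\sigma:\Omega\to\sur H$, always considered together with~$\rho$. The pairing $\tr(\sigma x)$ identifies the space of pencils with the dual of $\fn$. For $X\leq\Omega$, set
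$$\fn_X=\{x\in\fn\mid x(\rho X)=0,\ x(\sur H)\subseteq X\}.$$
Its orthogonal $\fn_X^\perp$ consists of the pencils which map $X$ into $\rho X$.
\end{nota}

\begin{defn}
Let $\sigma$ be a pencil on $H$. Define a decreasing sequence of subspaces of $\Omega$, with limit $X^\infty$, and then an increasing one, with limit $X_\infty$, by
$$X^0=\Omega,\quad X^{i+1}=\sigma^{-1}(\rho X^i),\qquad X_0=0,\quad X_{j+1}=X^\infty\cap\rho^{-1}(\sigma X_j).$$
Together they form a chain $\cX_\sigma$. Set
$$\fa_\sigma=\sum_{X\in\cX_\sigma}\fn_X,\qquad [\sigma]=\sigma+\fa_\sigma^\perp.$$
The set $[\sigma]$ is the {\em stratum} of $\sigma$. The pair $(H,\sigma)$ is {\em cuspidal} if $X_\infty=X^\infty$.
\end{defn}

Since $X^\infty=\sigma^{-1}(\rho X^\infty)$, the definitions give
\begin{equation}\label{wong}
\Ker\sigma\subseteq X^\infty,\quad X^\infty\cap\Ker\rho\subseteq X_\infty,\quad \rho X_{j+1}=\sigma X_j,\quad \rho X_\infty=\sigma X_\infty.
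\end{equation}

\begin{lem}\label{strata}
\begin{enumerate}
\item All pencils in $[\sigma]$ have the same subspaces $X^i$ and $X_j$. So the strata form a partition of the set of pencils on $H$.
\item The set $U_\sigma=\{u_x\mid x\in\fa_\sigma\}$ is a $p$-subgroup of $\Aut(H)$, which stabilizes each member of $\cX_\sigma$. The map $\psi_\sigma:u_x\mapsto\zeta^{\tr(\sigma x)}$ is a homomorphism $U_\sigma\to R^\times$, which depends only on $[\sigma]$.
\end{enumerate}
\end{lem}
\begin{proof}
A pencil lies in $[\sigma]$ if and only if it induces the same map $X\to\sur H/\rho X$ as $\sigma$, for each $X\in\cX_\sigma$. For any pencil, $X^{i+1}$ is the kernel of the induced map on $X^i$. Also $\sigma X_j\supseteq\rho X_j$, so $X_{j+1}$ is determined by $X^\infty$ and the image of the induced map on $X_j$. Assertion~1 follows by induction.

Let $x\in\fn_X$ and $y\in\fn_Y$, with $X,Y\in\cX_\sigma$. If $Y\leq X$, then $x\rho y=0$. If $X<Y$, then $x\rho y\in\fn_X$. In this case $\sigma X\subseteq\rho Y$, by the definition of the chain. So $x\rho y\sigma$ vanishes on $X$ and has image in $X$, and $\tr(\sigma x\rho y)=0$. Thus $\fa_\sigma$ is a nilpotent algebra for the product $x\rho y$, and $\sigma$ is orthogonal to its square. Hence $U_\sigma$ is a group and $\psi_\sigma$ is a homomorphism. Finally $x\rho Y\subseteq Y$ in both cases, so $U_\sigma$ stabilizes $Y$.
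\end{proof}

\begin{lem}\label{idem}
The elements $\eps_\sigma=|U_\sigma|^{-1}\sum_{u\in U_\sigma}\psi_\sigma(u)^{-1}u$, one for each stratum, are orthogonal idempotents of $R\Aut(H)$ with sum $1$. Conjugation by $\Aut(H)$ permutes them as it permutes the strata. The group $U_\sigma$ stabilizes $[\sigma]$.
\end{lem}
\begin{proof}
In the free $R$-module on the endomorphisms $u_x$,
$$\eps_\sigma=\frac1{|\fn|}\sum_{\sigma'\in[\sigma]}\ \sum_{x\in\fn}\zeta^{-\tr(\sigma'x)}u_x.$$
Summing over the strata gives $u_0=1$. If $[\sigma]\neq[\sigma']$, these sets are disjoint, so $\sigma-\sigma'\notin\fa_\sigma^\perp+\fa_{\sigma'}^\perp=(\fa_\sigma\cap\fa_{\sigma'})^\perp$. Then $\psi_\sigma(u)-\psi_{\sigma'}(u)$ is invertible for some $u\in U_\sigma\cap U_{\sigma'}$, and $\eps_\sigma\eps_{\sigma'}=0$. The constructions are compatible with group isomorphisms. The last assertion follows on taking $R=\mathbb C$, since $U_\sigma$ centralizes $\eps_\sigma\neq0$.
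\end{proof}

\begin{lem}\label{split}
Let $\sigma'$ be a pencil on $H$. There is a decomposition $H=G\times E$, with $E$ elementary abelian, and a cuspidal pencil $\sigma$ on $G$, such that $[\sigma']=[\sigma\oplus0]$. Moreover $\sigma'$ is cuspidal if and only if the rank of $\sigma'-t\rho$ does not depend on $t\in\sur{\F}_p$.
\end{lem}
\begin{proof}
By Kronecker's theorem (\cite{benson}, Section 4.3), the pair of maps $(\rho,\sigma')$ is the direct sum of a pair in which $\rho$ is bijective, with source $E$ say, and of pairs of the following types:
\begin{enumerate}
\item[(a)] $\sigma'$ is bijective and $\sigma'^{-1}\rho$ is nilpotent;
\item[(b)] there are bases $v_0,\dots,v_n$ and $w_1,\dots,w_n$ with $\rho v_i=w_i$ and $\sigma'v_i=w_{i+1}$, where $w_0=w_{n+1}=0$;
\item[(c)] the transposes of the pairs of type (b).
\end{enumerate}
The subspaces $X^i$ and $X_j$ are compatible with direct sums. In types (a) and (c) both limits are zero, and in type (b) both are the whole space. On $E$ one has $X^i=E$ and $X_j=0$ for all $i,j$. So $\sigma'$ is cuspidal if and only if $E=0$. This is also the condition for the rank to be constant.

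Write $\Omega=\Omega'\oplus E$ and $\sur H=Y\oplus\rho E$, where $\Omega'$ and $Y$ collect the summands of types (a), (b), (c). Let $G$ be the preimage of $Y$ in $H$. Then $H=G\times E$, $\sur G=Y$ and $\Omega(G)=\Omega'$. Thus $\sigma'=\sigma\oplus\theta$, with $\sigma$ cuspidal and $\theta\in\End(E)$. The pencil $0\oplus\theta$ maps each $X\in\cX_{\sigma'}$ into $\rho X$, so $\sigma\oplus0\in[\sigma']$.
\end{proof}

\begin{lem}\label{orbit}
If $(G,\sigma)$ is cuspidal, then $[\sigma]$ is a single $U_\sigma$-orbit.
\end{lem}
\begin{proof}
For $x\in\fn$, set $\delta(x)=\rho x\sigma-\sigma x\rho$. An element $u_x$ of $U_\sigma$ sends $\sigma$ to $(1+\rho x)\sigma(1+x\rho)^{-1}$, so it fixes $\sigma$ if and only if $\delta(x)=0$. The orbit of $\sigma$ therefore has $|\delta(\fa_\sigma)|$ elements, and it is enough to prove that $\delta(\fa_\sigma)^\perp\subseteq\fa_\sigma$.

Let $x\in\delta(\fa_\sigma)^\perp$. The form $\tr(\delta(x)y)$ is antisymmetric, so $\delta(x)X\subseteq\rho X$ for all $X\in\cX_\sigma$. I claim that
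$$x\rho X^i\subseteq X^{i+1}\qquad\hbox{and}\qquad x\rho X_{j+1}\subseteq X_j.$$
If $v\in X^i$, then $x\sigma v\in X^i$, trivially for $i=0$ and by induction otherwise. Hence $\sigma x\rho v=\rho x\sigma v-\delta(x)v\in\rho X^i$, which is the first inclusion. In particular $x\rho X^\infty\subseteq X^\infty$. The second inclusion holds for $j=0$, as $\rho X_1=0$. If $j\geq1$ and $v\in X_j$, then $\sigma x\rho v\in\sigma X_{j-1}=\rho X_j$ by induction. Thus $x\sigma v\in X^\infty\cap\rho^{-1}(\rho X_j)=X_j$. Since $\sigma X_j=\rho X_{j+1}$, the claim follows.

Let $0=Y_0<\dots<Y_m=\Omega$ be the distinct members of $\cX_\sigma$. As $X_\infty=X^\infty$, the claim gives $x\rho Y_{i+1}\subseteq Y_i$ for $i<m$. Choose a decomposition $\sur G=C_0\oplus\dots\oplus C_m$ with $\rho Y_i=C_0\oplus\dots\oplus C_{i-1}$. The projection on $C_i$ followed by $x$ lies in $\fn_{Y_i}$, so $x\in\fa_\sigma$.
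\end{proof}

\begin{nota}
Let $\cG$ be a set of representatives of the isomorphism classes of cuspidal pairs. For such a pair, let $A_{G,\sigma}$ be the stabilizer of $[\sigma]$ in $\Out(G)$. The image of $\eps_\sigma$ in $R\Out(G)$, still denoted by $\eps_\sigma$, is a central idempotent of $RA_{G,\sigma}$. Set
$$\Lambda_{G,\sigma}=\eps_\sigma RA_{G,\sigma},\qquad a(G,\sigma)=\dim\sur G+\dim\Ker\sigma.$$
If $\psi_\sigma$ is trivial on the inner automorphisms in $U_\sigma$, then $\Lambda_{G,\sigma}$ is a twisted group algebra of the quotient of $A_{G,\sigma}$ by the image of $U_\sigma$. Otherwise it is zero.
\end{nota}

\begin{exs}\label{examples}
The trivial group gives $a=0$ and $\Lambda=R$. The pairs with $a=1$ are those where $G$ is cyclic of order at least $p^2$ and $\sigma\neq0$. If $L$ is atoric, then $\rho=0$, and every pencil on $L$ is cuspidal. If moreover $v_0$ is a non zero element of $\Omega(L)$, and $v_1,\dots,v_n$ is a basis of $E$, define a pencil on $L\times E$ by $v_i\mapsto\rho v_{i+1}$ for $i<n$, and by $0$ on $v_n$ and on a complement of $\langle v_0\rangle$ in $\Omega(L)$. It is cuspidal, with $\Lambda\neq0$ if $R\neq0$, for every $n$.
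\end{exs}

\section{Yoneda-Dress constructions and linear relations}\label{s4}

\begin{nota}
For a pencil $\sigma$ on $H$, define elements of $RB(H,H)$ by
$$\varpi_\sigma=\prod_{T\geq X^\infty}(1-i_T)\prod_{S\leq X_\infty}(1-j_S),\qquad\eta_\sigma=\eps_\sigma\varpi_\sigma,$$
with $T$ and $S$ as in \ref{ij}. The factors of $\varpi_\sigma$ commute, and $\varpi_\sigma$ commutes with the stabilizer of $[\sigma]$. So $\eta_\sigma$ is an idempotent, depending only on $[\sigma]$. It is congruent to $\eps_\sigma$ modulo the span of the morphisms which factor through groups of smaller order. Also $\eta_\sigma^{op}=\eta_{-\sigma}$.
\end{nota}

\para{Products} In the rest of this section $(G,\sigma)$ is a cuspidal pair. Write $\eps$, $\varpi$, $\eta$, $\Lambda$ for the objects attached to it, and put
$$X=X_\infty=X^\infty,\qquad r=\dim X,\qquad s=\dim\sur G/\rho X.$$
By (\ref{wong}), $\dim\rho X=r-\dim\Ker\sigma$, so $a(G,\sigma)=r+s$.

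For an $\F_p$-vector space $E$, let $\fa_E$, $U_E$, $\eps_E$ and $\eta_E$ be attached to the pencil $\sigma\oplus0$ on $G\times E$. Its chain consists of the $X^i\times E$ and the $X_j\times0$. Therefore
$$\fa_E=\fa_\sigma\oplus\Hom(E,X)\oplus\Hom(G/X,E).$$
For $y\in\Hom(E,X)$ and $x\in\Hom(G/X,E)$, the automorphism
$$w_{y,x}:(g,v)\mapsto\big(g\,y(v),\,v+x(g)\big)$$
lies in the kernel of $\psi_{\sigma\oplus0}$, so $w_{y,x}\eta_E=\eta_Ew_{y,x}=\eta_E$. The $w_{y,x}$ represent both the left and the right cosets of $U_\sigma\times1$ in $U_E$. Let $\omega_E$ be their average. Then
\begin{equation}\label{omega}
\eps_E=(\eps\times E)\,\omega_E=\omega_E\,(\eps\times E),\qquad\eta_E=(\eta\times E)\,\omega_E=\omega_E\,(\eta\times E).
\end{equation}
The same holds with the average $\omega_E^{op}$ of their inverses.

Let $L\leq E'\times E$. The biset $G\times[L]$ corresponds to the subgroup of pairs $\big((g,v'),(g,v)\big)$ with $(v',v)\in L$. Hence
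\begin{equation}\label{exchange}
w_{y',x'}\,(G\times[L])=(G\times[L])\,w_{y,x}
\end{equation}
provided that
\begin{equation}\label{linear}
y'(v')=y(v)\ \hbox{ for }(v',v)\in L,\qquad\big(x'(g),x(g)\big)\in L\ \hbox{ for }g\in G.
\end{equation}
Given $(y,x)$, there is a pair $(y',x')$ satisfying (\ref{linear}) as soon as $y$ vanishes on $k_2(L)$ and $x(G)\subseteq p_2(L)$. The symmetric statement holds with $k_1(L)$ and $p_1(L)$.

\begin{prop}\label{functor}
Let $\tau=p^{1-a(G,\sigma)}$. For $\xi\in\Lambda$ and $L\leq E'\times E$, set
$$\Theta(\xi\otimes[L])=p^{\,r(\dim L-\dim E)}\;\eta_{E'}\,(\xi\times[L])\,\eta_E.$$
The resulting $R$-linear maps
$$\Theta:\Lambda\otimes_R\cL_\tau(E',E)\to\eta_{E'}\,RB(G\times E',G\times E)\,\eta_E$$
are compatible with composition, send the identity of $E$ to $\eta_E$, and are injective.
\end{prop}
\begin{proof}
For $\gamma\in A_{G,\sigma}$, the element $\gamma\times E$ commutes with $\eta_E$. So for the first assertion one can take $\xi=\eps$, and $\eta_{E'}(\eps\times[L])=\eta_{E'}(G\times[L])$. Let $L\leq E''\times E'$ and $M\leq E'\times E$. Put
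$$N=k_2(L)\cap k_1(M),\quad J=p_2(L)+p_1(M),\quad n=n(L,M),\quad c=c(L,M).$$
By (\ref{omega}), the product $\eta_{E''}(G\times[L])\eta_{E'}(G\times[M])\eta_E$ is the average of the elements $\eta_{E''}Z_{y,x}\eta_E$, where
$$Z_{y,x}=(G\times[L])\,w_{y,x}\,(G\times[M]).$$
Let $[C]$ be any term in the Mackey formula for $Z_{y,x}$. There are three cases.

Suppose that $y(v)\neq1$ for some $v\in N$. Then $w_{y,x}(1,v)=(y(v),v)$ is central, and it follows that $(y(v),0)\in k_1(C)$. By \ref{ij}, the factor $1-j_S$ of $\eta_{E''}$, for $S=\langle y(v)\rangle\times0$, annihilates $[C]$.

Suppose that $x(G)\not\subseteq J$. If $(g,v'')\in p_1(C)$, there are $v'\in p_2(L)$, $g_1\in G$ and $v_1\in p_1(M)$ such that $(g,v')$ is conjugate to $w_{y,x}(g_1,v_1)$. Then $x(g)=x(g_1)=v'-v_1\in J$. Thus $p_1(C)\leq x^{-1}(J)\times E''$, a proper subgroup containing $X\times E''$. So some factor $1-i_T$ of $\eta_{E''}$ annihilates $[C]$.

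The remaining pairs $(y,x)$ form a proportion $p^{-rn-sc}$ of all pairs. For these, write $y=y_1+y_2$ and $x=x_1+x_2$, with
$$y_1(k_2(L))=0,\quad y_2(k_1(M))=0,\quad x_1(G)\subseteq p_2(L),\quad x_2(G)\subseteq p_1(M).$$
Then $w_{y,x}=(u_z\times E')\,w_{y_1,x_1}w_{y_2,x_2}$, where $z=-y_1x_2\in\fn_X$. Here $\psi_\sigma(u_z)=1$, because $\sigma X=\rho X$. Using (\ref{exchange}), move the first two factors to the left and the third to the right, where the idempotents absorb them. This gives
$$\eta_{E''}Z_{y,x}\eta_E=\eta_{E''}Z_{0,0}\eta_E=p^c\,\eta_{E''}(G\times[L*M])\eta_E.$$

Altogether,
$$\eta_{E''}(G\times[L])\eta_{E'}(G\times[M])\eta_E=p^{(1-s)c-rn}\,\eta_{E''}(G\times[L*M])\eta_E.$$
By (\ref{dim}), the normalizing factors contribute $p^{r(n-c)}$. Hence
$$\Theta(\eps\otimes[L])\,\Theta(\eps\otimes[M])=p^{(1-r-s)c}\,\Theta(\eps\otimes[L*M]),$$
which is the composition law of $\cL_\tau$. The assertion on identities is clear.

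For injectivity, let $\mathrm{pr}$ be the projection of $RB(G\times E',G\times E)$ which fixes the basis elements $\gamma\times[L']$, with $\gamma\in\Out(G)$ and $L'\leq E'\times E$, and kills the others. It commutes with left multiplication by $\Out(G)$. By (\ref{omega}),
$$\eta_{E'}(\xi\times[L])\eta_E=(\xi\times E')\;\omega_{E'}(\varpi\times[L])\,\omega_E^{op}.$$
Now $\varpi-1$ is a combination of elements $[D]$ with $k_1(D)\leq X\leq p_1(D)$, and with $k_1(D)\neq1$ or $p_1(D)\neq G$. The automorphisms $w_{y',x'}$ preserve $k_1(D)\times0$ and $p_1(D)\times E'$, so the resulting terms are killed by $\mathrm{pr}$. The other terms are the $w_{y',x'}(G\times[L])w_{y,x}^{-1}=[C]$, where
$$C=\big\{\big((g\,y'(v'),v'+x'(g)),\ (g\,y(v),v+x(g))\big)\ \big|\ g\in G,\ (v',v)\in L\big\}.$$
The projections of $C$ to $G\times G$ and to $E'\times E$ contain the diagonal and $L$ respectively, and $|C|=|G||L|$. So $\mathrm{pr}[C]=0$ unless (\ref{linear}) holds, in which case $[C]=G\times[L]$. As the conditions (\ref{linear}) are linear, they hold with a probability which is a power of $p$. Thus $\mathrm{pr}\,\Theta(\xi\otimes[L])=p^{m}\,\xi\times[L]$ for an integer $m$ depending on $L$, and $\Theta$ is injective.
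\end{proof}

\section{The category of $p$-biset functors}\label{s5}

The next two lemmas show that there are no other morphisms between the idempotents $\eta_E$.

\begin{lem}\label{sections}
Let $(G,\sigma)$ be cuspidal, and let $(T,S)$ be a section of $H=G\times E$ with $\eta_E\,\Indinf_{T/S}^H\neq0$. Then there are a vector space $E_0$, a subspace $L\leq E\times E_0$ and an isomorphism $\varphi:T/S\to G\times E_0$ such that
$$\eta_E\,\Indinf_{T/S}^H=\eta_E\,(G\times[L])\,\eta_{E_0}\,\varphi.$$
\end{lem}
\begin{proof}
The two limits for the pencil $\sigma\oplus0$ are $X\times E$ and $X=X\times0$. By \ref{ij}, the hypothesis implies
$$T(X\times E)=H\qquad\hbox{and}\qquad S\cap X=1.$$
Since $X\times E$ is central and elementary abelian, $S$ is normal in $H$, and $\Phi(H)=\Phi(T)\leq T$. Let $\sur T$ be the image of $T$ in $\sur H$, let $\Omega=\Omega(H)$, and set
$$\fb=\{z\in\Hom(\sur H,\Omega)\mid z(\sur T)\subseteq S\}.$$
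If $z\in\fa_E\cap\fb$, then $u_z\Indinf_{T/S}^H=\Indinf_{T/S}^H$. As $\eta_Eu_z=\psi_{\sigma\oplus0}(u_z)\eta_E$, it follows that $z$ is orthogonal to $\sigma\oplus0$. Hence $\sigma\oplus0\in\fa_E^\perp+\fb^\perp$, and the stratum $[\sigma\oplus0]$ contains some $\sigma'\in\fb^\perp$. Since $\fb$ contains $\Hom(\sur H,S\cap\Omega)$ and $\Hom(\sur H/\sur T,\Omega)$,
$$\sigma'(S\cap\Omega)=0\qquad\hbox{and}\qquad\sigma'(\Omega)\subseteq\sur T.$$

By Lemma~\ref{strata}, $\sigma'$ has the same two limits as $\sigma\oplus0$. Apply (\ref{wong}) to $\sigma'$. First $\rho X=\sigma'X\subseteq\sur T$, so $X\leq T$. Next $S\cap\Omega\leq X\times E$, and therefore $S\cap\Omega\cap\Phi(H)\leq S\cap X=1$. Every non trivial normal subgroup of $H$ meets $\Omega$ non trivially, so $S\cap\Phi(H)=1$. Then $[H,S]S^p=1$, that is, $S\leq\Omega$. Thus $S\leq X\times E$.

Now $T$ contains $X$ and projects onto $G$. With $T_0=T\cap E$, it follows that $T=\{(g,v)\mid v\in x(g)+T_0\}$ for some $x\in\Hom(G/X,E)$. Also $S=\{(y(v),v)\mid v\in S_0\}$ for some $S_0\leq T_0$ and $y\in\Hom(E,X)$. So $(T,S)$ is the image of the section $(G\times T_0,1\times S_0)$ under $w_{0,x}w_{y,0}$. Put $E_0=T_0/S_0$ and $[L]=\Indinf_{T_0/S_0}^E$. Then
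$$\eta_E\,\Indinf_{T/S}^H=\eta_E(G\times[L])\,\varphi$$
for an isomorphism $\varphi$. Finally $k_2(L)=0$ and $p_2(L)=E_0$, so (\ref{omega}) and (\ref{exchange}) give $\eta_E(G\times[L])\eta_{E_0}=\eta_E(G\times[L])$.
\end{proof}

\begin{lem}\label{isos}
Let $(G,\sigma)$ and $(G',\sigma')$ be in $\cG$, and let $\varphi:G\times E\to G'\times E'$ be an isomorphism carrying $[\sigma\oplus0]$ to $[\sigma'\oplus0]$. Then $(G,\sigma)=(G',\sigma')$, and $\varphi=w_{y,0}w_{0,x}(\gamma\times\theta)$, where $\gamma\in\Aut(G)$ stabilizes $[\sigma]$ and $\theta:E\to E'$ is an isomorphism.
\end{lem}
\begin{proof}
Let $X'$ be the subgroup attached to $(G',\sigma')$. Then $\varphi(X)=X'$ and $\varphi(X\times E)=X'\times E'$. So $\varphi(E)$ is a complement of $X'$ in $X'\times E'$, and equals $w_{y,0}(E')$ for some $y$. Then $w_{y,0}^{-1}\varphi(G)$ is a complement of $E'$ containing $X'$, and equals $w_{0,x}(G')$ for some $x$. Hence $w_{0,x}^{-1}w_{y,0}^{-1}\varphi=\gamma\times\theta$ for isomorphisms $\gamma:G\to G'$ and $\theta:E\to E'$. By Lemma~\ref{idem}, this map still carries $[\sigma\oplus0]$ to $[\sigma'\oplus0]$, so $\gamma$ carries $[\sigma]$ to $[\sigma']$. By Lemma~\ref{orbit} the two pairs are isomorphic, hence equal.
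\end{proof}

For a $p$-biset functor $F$ and $(G,\sigma)\in\cG$, set
$$F_{G,\sigma}(E)=\eta_E\,F(G\times E).$$
By Proposition~\ref{functor}, this is an $R$-linear functor from $\cL_{p^{1-a(G,\sigma)}}$ to $\Lambda_{G,\sigma}\Mod$.

\begin{thm}\label{main}
Under Hypothesis~\ref{hyp}, the correspondence $F\mapsto(F_{G,\sigma})$ is an equivalence of categories
$$\cF_{p,R}\;\simeq\;\prod_{(G,\sigma)\in\cG}\Fun_R\big(\cL_{p^{1-a(G,\sigma)}},\;\Lambda_{G,\sigma}\Mod\big).$$
Moreover $F$ vanishes on all groups of order less than $n$ if and only if $F_{G,\sigma}(E)=0$ whenever $|G||E|<n$.
\end{thm}
\begin{proof}
Let $H$ be a $p$-group. By Lemma~\ref{idem}, $\Id_H$ is the sum of the $\eta_{\sigma'}$, over the strata of $H$, modulo morphisms factoring through smaller groups. By Lemma~\ref{split}, each $\eta_{\sigma'}$ is carried by a group isomorphism to some $\eta_E$, for a pair $(G,\sigma)\in\cG$. By induction on $|H|$, the morphism $\Id_H$ lies in the two sided ideal of the biset category generated by the $\eta_E$ with $|G||E|\leq|H|$. This proves the last assertion.

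It also shows that the finitely generated projective functors $RB(-,G\times E)\eta_E$ generate $\cF_{p,R}$. They represent $F\mapsto F_{G,\sigma}(E)$. By Morita theory, $\cF_{p,R}$ is equivalent to the category of $R$-linear functors on the category whose objects are the triples $(G,\sigma,E)$, and whose modules of morphisms are
$$\eta'_{E'}\,RB(G'\times E',G\times E)\,\eta_E.$$
Here primes refer to a second pair $(G',\sigma')\in\cG$. In view of Proposition~\ref{functor}, it remains to show that this module is zero for distinct pairs, and is the image of $\Theta$ for equal pairs.

Factor a transitive biset as in Section~\ref{s2}. Apply Lemma~\ref{sections} to its left factor. To its right factor, apply the opposite of Lemma~\ref{sections} for the cuspidal pair $(G,-\sigma)$. This shows that the module is spanned by the products
$$\eta'_{E'}(G'\times[L])\eta'_{E'_0}\ \cdot\ \eta'_{E'_0}\,\varphi\,\eta_{E_0}\ \cdot\ \eta_{E_0}(G\times[M])\eta_E,$$
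where $\varphi:G\times E_0\to G'\times E'_0$ is an isomorphism. By Lemma~\ref{idem}, the middle factor is zero unless $\varphi$ carries $[\sigma\oplus0]$ to $[\sigma'\oplus0]$. In that case, by Lemma~\ref{isos}, the pairs are equal and the middle factor is $\eta_{E_0'}(\gamma\times\theta)\eta_{E_0}$, with $\gamma\in A_{G,\sigma}$. All three factors then lie in the image of $\Theta$.
\end{proof}

\begin{rem}
Rational functors involve only the factors with $G$ cyclic. Indeed, the proof shows that a minimal group of a non zero functor in the factor $(G,\sigma)$ has the form $H=G\times E$. The product of all the $1-i_T$ acts as the identity on the value at $H$. If $H$ is not cyclic, this product has zero permutation character. As $p$ is invertible, it then acts as zero on every rational functor (\cite{rat}, Theorem 5.3 and Corollary 6.3).
\end{rem}

\section{Simple functors and blocks}\label{s6}

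In this section $R=k$ is an algebraically closed field of characteristic $\ell\neq p$, and $E_n=\F_p^n$.

\para{Standard functors} For a simple $k\Out(H)$-module $V$, let
$$\Delta_{H,V}=k\sur B(-,H)\otimes_{k\Out(H)}V,$$
where the bar denotes the quotient by the morphisms factoring through groups of order less than $|H|$. This functor has a unique simple quotient $S_{H,V}$, and every simple functor arises in this way (\cite{book}, Chapter 4, and \cite{webb}). The factorization of transitive bisets gives
$$\dim\Delta_{H,V}(P)=\sum_{(T,S)}\dim V^{N_P(T,S)},$$
where $(T,S)$ runs through the conjugacy classes of sections of $P$ with $T/S\cong H$.

The same construction in $\cL_\tau$ gives functors $\Delta^\tau_\mu$ and $S^\tau_\mu$, indexed by the pairs $\mu=(n,V_0)$, where $V_0$ is a simple $k\GL_n(p)$-module. The matrix $D^\tau$ of composition multiplicities $[\Delta^\tau_\mu:S^\tau_{\mu'}]$ is unitriangular with respect to $n$.

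Let $(G,\sigma)\in\cG$, let $\tau=p^{1-a(G,\sigma)}$, and let $W$ be a simple $\Lambda_{G,\sigma}$-module. Denote by $S(G,\sigma,W,\mu)$ and $\Delta(G,\sigma,W,\mu)$ the $p$-biset functors corresponding to $W\otimes S^\tau_\mu$ and $W\otimes\Delta^\tau_\mu$ in Theorem~\ref{main}. The former run once through the simple $p$-biset functors.

\begin{cor}\label{decomp}
Let $\mu=(n,V_0)$ and $H=G\times E_n$. Then
$$S(G,\sigma,W,\mu)\cong S_{H,V}\qquad\hbox{and}\qquad\Delta(G,\sigma,W,\mu)\cong\Delta_{H,V},$$
where $V$ is induced from the module $W\otimes V_0$ of the stabilizer of $[\sigma\oplus0]$ in $\Out(H)$, on which the $w_{y,x}$ act trivially. Hence the decomposition matrix of $\cF_{p,k}$ is a direct sum of copies of the matrices $D^\tau$, and for every $p$-group $P$
$$\dim S_{H,V}(P)=\sum_{\mu'}\big((D^\tau)^{-1}\big)_{\mu,\mu'}\,\dim\Delta(G,\sigma,W,\mu')(P).$$
\end{cor}
\begin{proof}
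If $F$ vanishes on groups of order less than $|H|$, then $F_{G,\sigma}(E_n)=\eps_{E_n}F(H)$. By the last assertion of Theorem~\ref{main}, $H$ is therefore a minimal group for $S(G,\sigma,W,\mu)$, and the value $V$ at $H$ satisfies $\eps_{E_n}V=W\otimes V_0$. As the conjugates of $\eps_{E_n}$ are orthogonal, $V$ is induced from this module of the stabilizer, which is described in Lemma~\ref{isos}. For any $F$ as above, it follows that
\begin{align*}
\Hom(\Delta_{H,V},F)&=\Hom_{k\Out(H)}\big(V,F(H)\big)\\
&=\Hom_{\Lambda_{G,\sigma}\otimes k\GL_n(p)}\big(W\otimes V_0,F_{G,\sigma}(E_n)\big)\\
&=\Hom(W\otimes\Delta^\tau_\mu,F_{G,\sigma}).
\end{align*}
Both standard functors vanish on groups of order less than $|H|$, so they are isomorphic. The formula follows by inverting $D^\tau$. The sum is finite, since only the $\mu'=(n',V_0')$ with $|G|p^{n'}\leq|P|$ contribute.
\end{proof}

\para{Brauer quotients}\label{brauer} The following holds over any ring. For a hyperplane $T$ of $E$, set $i_T=\tau^{-1}\Ind_T^E\Res_T^E$ in $\cL_\tau$, and let $f_E=\prod_T(1-i_T)$. As in \ref{ij}, this is an idempotent which kills induction from proper subspaces. So for a functor $N$ on $\cL_\tau$,
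$$\sur N(E):=N(E)\Big/\sum_{T<E}\Ind_T^EN(T)\;\cong\;f_EN(E).$$
Inflation makes $\sur N$ a contravariant functor on surjective linear maps. The correspondence $N\mapsto\sur N$ is exact. If $N\neq0$, then $\sur N\neq0$, as one sees at a space of least dimension on which $N$ is non zero.

\begin{cor}
The functor $\Delta(G,\sigma,W,(0,k))$ is uniserial. From the top, its composition factors are the $S(G,\sigma,W,(m,k))$, for $m=0$ and for the integers $m\geq1$ such that $p^{m+a(G,\sigma)-2}=1$ in $k$, in increasing order.
\end{cor}
\begin{proof}
For $G=1$ this is the description of the Burnside functor in \cite{both}, and the same argument applies to $N=\cL_\tau(-,0)$. The space $f_{E_m}N(E_m)$ is spanned by $v_m=f_{E_m}[E_m]$. By \ref{brauer}, a subfunctor is determined by the set of those $m$ for which it contains $v_m$. This set is closed upwards, by inflation. Proper restrictions of $v_m$ vanish, so the set can start at $m\geq1$ if and only if the deflation of $v_m$ by a line vanishes. A line has $p^{m-1}$ complements, so this deflation is $(1-p^{m-1}\tau^{-1})v_{m-1}$.
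\end{proof}

\begin{rem}
If $\ell=0$, functors on $\cL_\tau$ are semisimple unless $\tau\in\{1,p,p^2,\dots\}$ (\cite{knop}). This covers all factors except those with $a\leq1$, listed in \ref{examples}. If $\ell>0$, the corollary shows that every non zero factor contains uniserial functors of infinite length.
\end{rem}

\para{Characters of general linear groups}\label{gl} From now on $\ell>0$, and $e$ is the order of $p$ modulo $\ell$. I use two classical results.

First (\cite{mac}, Chapter IV, or \cite{zel}), the sum of the character groups of the $\GL_n(p)$, with Harish-Chandra induction as product, is a tensor product of copies of the ring of symmetric functions. The irreducible characters are the products of Schur functions. One of the copies is spanned by the unipotent characters $s_\lambda$, where $s_{(n)}=h_n$ is the trivial character. Write an irreducible character of $\GL_n(p)$ as $\chi=s_\lambda\nu$, where $\nu$ collects the other factors. For $d\geq0$, define a virtual character of $\GL_d(p)$ by
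$$\chi[d]=s_{(d-n,\lambda)}\,\nu,\qquad\hbox{where}\qquad s_{(m,\lambda)}=\sum_{i\geq0}(-1)^ih_{m+i}\,s_{\lambda/(1^i)}$$
is the Jacobi-Trudi determinant of the sequence $(m,\lambda_1,\lambda_2,\dots)$. It is irreducible for $d\geq2n$.

Second (\cite{fs}, and \cite{broue} for $\ell=2$), the $\ell$-blocks of $\GL_n(p)$ are labelled by pairs $(b,\kappa)$. Here $b$ is a block of some $\GL_m(p)$, $m\geq0$, whose semisimple label does not have the eigenvalue $1$, and I write $|b|=m$. The partition $\kappa$ is an $e$-core, and $n-|b|-|\kappa|$ is a non negative multiple of $e$. For $\chi=s_\lambda\nu$, the partition $\kappa$ is the $e$-core of $\lambda$, and $b$ depends only on $\nu$. If $\nu$ is itself a character in such a block $b$, then the first label of $s_\lambda\nu$ is $b$.

\begin{thm}\label{blocks}
The blocks of $\cF_{p,k}$ are in bijection with the tuples $(G,\sigma,B,b,\kappa)$, where $(G,\sigma)\in\cG$, where $B$ is a block of $\Lambda_{G,\sigma}$, and where $b$ and $\kappa$ are as above, subject only to
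$$a(G,\sigma)+|b|+|\kappa|\equiv1\pmod e.$$
The block of $S(G,\sigma,W,(n,V_0))$ is obtained as follows. The block $B$ is that of $W$. The pair $(b,\kappa)$ is the label of the block of $\chi[d]$, for any irreducible character $\chi$ in the block of $V_0$, and any $d\geq2n$ with $d\equiv1-a(G,\sigma)\pmod e$.
\end{thm}
\begin{proof}
By Theorem~\ref{main}, and since $k$ is algebraically closed, it is enough to find the blocks of functors on $\cL_\tau$, for $\tau=p^{1-a}$. Call an integer $d\geq0$ {\em admissible} if $d\equiv1-a\pmod e$, that is, if $p^d=\tau$ in $k$. Set
$$A_N(\tau)=\bigoplus_{m,n\leq N}\cL_\tau(E_m,E_n).$$
Two simple functors lie in the same block if and only if they are joined by a finite chain of non zero maps between indecomposable projectives. This holds if and only if they lie in the same block of $A_N(\tau)$ for large $N$. Since $k\GL_n(p)$ is a quotient of $\cL_\tau(E_n,E_n)$, the block of $S^\tau_{(n,V_0)}$ depends only on the block of $V_0$. So each irreducible character $\chi$ of each $\GL_n(p)$ determines a block of functors. Write $\chi\sim\chi'$ when these blocks are equal.

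\smallskip\noindent{\em Step 1: passing to $\GL_d(p)$.} Fix $N$ and an admissible $d$. Let $(K,\cO,k)$ be an $\ell$-modular system, large enough for the groups $\GL_n(p)$ with $n\leq\max(N,d)$. Let $A$ be the $\cO$-algebra $A_N(p^d)$. It reduces to $A_N(\tau)$, and has the same blocks. For $\chi$ a character of $\GL_n(p)$, $n\leq N$, the standard $KA$-module $\Delta_\chi$ belongs to the block determined by $\chi$, because it is generated by its value at $E_n$.

Let $Y=\bigoplus_{n\leq N}\cO[E_n^d]$, a permutation module for $\GL_d(p)$. Let $L\leq E'\times E$ act by
$$v\in E^d\ \longmapsto\ p^{d(\dim E-\dim L)}\sum_{(v',v)\in L^d}v'.$$
By (\ref{dim}), this defines a homomorphism $A\to\End_{\cO\GL_d(p)}(Y)$. The orbits of $\GL_d(p)$ on $(E'\times E)^d$ correspond, by taking spans, to the subspaces of dimension at most $d$. So this homomorphism is surjective, and it is bijective if $d\geq2N$.

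Let $\iota\in K\GL_n(p)$ be a primitive idempotent for $\chi=s_\lambda\nu$, and let $Q_\chi=KAf_{E_n}\iota$. Filter this projective module by the dimension $m$ of the space $p_1(L)/k_1(L)$ through which a relation $L$ factors. The layer of index $m$ is the standard module attached to
$$K[\hbox{surjections }E_n\to E_m]\,\iota.$$
An irreducible $\chi'$ occurs here with multiplicity $\langle\chi,\chi'h_{n-m}\rangle$. By induction on $n$, each $\Delta_\chi$ has finite projective dimension. Extending the notation linearly, in the Grothendieck group of such modules one has
$$[Q_{s_\lambda\nu}]=\sum_i[\Delta_{s_{\lambda/(i)}\nu}],\qquad\hbox{hence}\qquad[\Delta_{s_\lambda\nu}]=\sum_i(-1)^i[Q_{s_{\lambda/(1^i)}\nu}].$$
The idempotent $f_{E_n}$ acts on $\cO[E_n^d]$ as the projection on the generating $d$-tuples. So $\Hom_{KA}(Q_\chi,KY)$ has character $h_{d-n}\chi$, which is zero for $d<n$. (The two natural actions of $\GL_d(p)$ on $d$-tuples differ by the inverse transpose; take the one giving $\chi$ rather than its dual.) Consequently
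\begin{equation}\label{euler}
\sum_j(-1)^j\big[\Ext^j_{KA}(\Delta_\chi,KY)\big]=\chi[d].
\end{equation}

\smallskip\noindent{\em Step 2: two criteria.} Let $z$ be the block idempotent of $A$ determined by $\chi$. By (\ref{euler}), the constituents of $\chi[d]$ occur in $zKY$. By surjectivity, $zKY$ and $z'KY$ have no common constituent for distinct blocks $z$ and $z'$. Therefore:
\begin{enumerate}
\item[(i)] If $\chi[d]=\pm\chi'[d]\neq0$ for some admissible $d$, then $\chi\sim\chi'$.
\end{enumerate}
If $d\geq2N$, the block idempotents of $\GL_d(p)$ act on $Y$ as central idempotents of $A$, so $zY$ lies in a single block of $\GL_d(p)$. Therefore:
\begin{enumerate}
\item[(ii)] If $\chi\sim\chi'$, then $\chi[d]$ and $\chi'[d]$ lie in the same $\ell$-block for all large admissible $d$.
\end{enumerate}
Adding $e$ to the first row of a partition does not change its $e$-core. So the label $(b,\kappa)$ of $\chi[d]$ is the same for all admissible $d\geq2n$. Call it the {\em type} of $\chi$. It satisfies the congruence of the theorem, and by (ii) it depends only on the class of $\chi$.

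\smallskip\noindent{\em Step 3: each type is a single class.} Fix $(b,\kappa)$ satisfying the congruence, and fix an irreducible character $\nu$ in $b$. Let $\pi$ be a partition with $e$-core $\kappa$. Then $d=|\pi|+|b|$ is admissible. Deleting the $j$-th term of the sequence $\beta(\pi)=(\pi_i-i)_{i\geq1}$ leaves the sequence $(\lambda_i-i-1)_{i\geq1}$, for the partition
$$\lambda=\pi^{(j)}=(\pi_1+1,\dots,\pi_{j-1}+1,\pi_{j+1},\pi_{j+2},\dots).$$
Permuting the rows of the Jacobi-Trudi determinant gives $(s_\lambda\nu)[d]=\pm s_\pi\nu$. By (i), the characters $s_{\pi^{(j)}}\nu$, for $j\geq1$, lie in one class $\mathcal C(\pi)$.

Removing an $e$-hook from $\pi$ lowers one term of $\beta(\pi)$ by $e$, and keeps the others. If $\pi'$ is the resulting partition, deleting this term on both sides gives $\pi^{(j)}=\pi'^{(j')}$ for some $j$ and $j'$. So $\mathcal C(\pi)=\mathcal C(\pi')$, and by induction $\mathcal C(\pi)=\mathcal C(\kappa)$.

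Now let $\chi$ be a character of $\GL_n(p)$ of type $(b,\kappa)$. Its $\ell$-block contains a character $s_\lambda\nu$. This character is equivalent to $\chi$, so it has the same type. For large admissible $d$, the partition $\pi=(d-n,\lambda)$ then has $e$-core $\kappa$, and $\lambda=\pi^{(1)}$. Thus $\chi\in\mathcal C(\kappa)$. Finally the type $(b,\kappa)$ does occur, for $s_{\kappa^{(1)}}\nu$.
\end{proof}

\section{Chains of subfunctors}\label{s7}

\begin{thm}\label{noeth}
Let $R$ be any commutative ring. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] Every subfunctor of a finitely generated $p$-biset functor over $R$ is finitely generated.
\item[(ii)] Every subfunctor of the Burnside functor $RB=RB(-,1)$ is finitely generated.
\item[(iii)] The ring $R$ is noetherian, and $p$ is invertible in $R$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (iii). The extension $R[t]/(1+t+\dots+t^{p-1})$ is noetherian and free over $R$, so extending scalars preserves strict inclusions. One can therefore assume Hypothesis~\ref{hyp}. Each $\Lambda_{G,\sigma}$ is a finitely generated $R$-module. By Theorem~\ref{main}, it is enough to show that each functor $N=\cL_\tau(-,E')$ satisfies the ascending chain condition.

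By \ref{brauer}, a strictly increasing chain in $N$ gives one in $\sur N$. The module $\sur N(E)$ is spanned by the $L\leq E\times E'$ with $p_1(L)=E$. Such an $L$ is inflated from $E/k_1(L)$, which has dimension at most $\dim E'$. So, after dualizing vector spaces, $\sur N$ is a finitely generated functor from finite $\F_p$-vector spaces and injections to $R\Mod$. For noetherian $R$, such functors are noetherian (\cite{ps}, Theorem~A; see also \cite{ss}). This proves (i), and (i) implies (ii).

Assume (ii). The ideals $I$ of $R$ give distinct subfunctors $I\,RB$, so $R$ is noetherian. If $p$ is not invertible, then $R$ maps onto a field $k$ of characteristic $p$, and $kB$ is a quotient of $RB$. For $n\geq3$, let
$$M_n=\langle g,h\mid g^{p^n}=h^p=1,\ hgh^{-1}=g^{1+p^{n-1}}\rangle.$$
Its derived subgroup $Z_n$ has order $p$, lies in $\Phi(M_n)$, and is its only minimal normal subgroup. All proper subquotients of $M_n$ are abelian, so $M_n$ is not a subquotient of $M_m$ for $m\neq n$.

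Set $x_n=M_n/1-M_n/Z_n\in kB(M_n)$. Its proper deflations vanish. Its restriction to a maximal subgroup $T$ is $p\,(T/1-T/Z_n)=0$. By the factorization of transitive bisets, the subfunctor generated by $x_n$ vanishes at $M_m$ for all $m\neq n$. So distinct subsets of $\{x_n\mid n\geq3\}$ generate distinct subfunctors of $kB$. This gives an infinite ascending chain, contradicting (ii).
\end{proof}

\end{document}
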